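\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vir}{\mathrm{Vir}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hf}{\tfrac12}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
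\theoremstyle{definition}
\newtheorem{cond}{Condition}
\newtheorem{rem}[thm]{Remark}

\title{Vertex operator algebras of CFT-type\\ generated by Ising vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the simple vertex operator algebras of CFT-type generated by Ising vectors of
$\sigma$-type, with no assumption on the weight one subspace, and show that they are
determined by their Griess algebras.
We also prove uniqueness and $C_2$-cofiniteness when the $\sigma$-type hypothesis is replaced
by a weaker condition on the Griess algebra, which holds for the Monster and the Baby Monster.
\end{abstract}

\section{Introduction}

An element of weight two in a vertex operator algebra (VOA) is called an \emph{Ising vector}
if it is the conformal vector of a copy of $L(\hf,0)$.
Miyamoto \cite{Mi} attached to such a vector $e$ an automorphism $\tau_e$ of order at most two.
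When $\tau_e$ is trivial, $e$ is said to be of $\sigma$-type and defines a second
automorphism $\sigma_e$.
If the VOA is of OZ-type, that is, of CFT-type with $V_1=0$, the $\sigma_e$ generate a
3-transposition group, and Matsuo \cite{Ma} classified these groups under a positivity hypothesis.
Jiang, Lam and Yamauchi \cite{JLY1} proved that a simple VOA of OZ-type generated by
Ising vectors of $\sigma$-type is determined by its Griess algebra.
In \cite{JLY2} they showed that simplicity is automatic and listed all these VOAs.
Feng \cite{F} proved an analogous uniqueness theorem for the other unitary minimal models
when the group is a symmetric group.

These results rest on two hypotheses: $V_1$ vanishes, and only two irreducible modules
of each generating Virasoro VOA occur in $V$.
For $V_1\neq 0$, Desmet and Olyslager \cite{DO} recently determined the fusion law of a single
Ising vector.
For Ising vectors not of $\sigma$-type, the uniqueness theorems known to us concern individual
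VOAs, such as the moonshine VOA \cite{DGL} or algebras generated by two Ising vectors \cite{DZ}.
In this paper we remove the first hypothesis from the results of \cite{JLY1,JLY2},
and we weaken the second in the uniqueness theorem.

We now state the results in detail.
Let $V$ be a VOA of CFT-type generated by Ising vectors of $\sigma$-type.
We prove in Theorem \ref{thm:class} that $V$ is simple if and only if the form $u_{(1)}v$ on $V_1$
is non-degenerate.
The simple ones are exactly the tensor products of the VOAs of OZ-type listed in \cite{JLY2}
and the VOAs
\[
  V_{\sqrt2R},\qquad L_{\widehat{\mathfrak{sl}}_2}(1,0)^{\otimes n}~(n\geq 2),\qquad
  L_{\widehat{\mathfrak{sl}}_2}(2,0),\qquad L_{\widehat{\mathfrak{so}}_d}(1,0)~(d\geq 5),
\]
where $R$ is a root lattice.
In particular they are rational and unitary.
By Theorem \ref{thm:sigma}, every isomorphism between the Griess algebras of two of them extends
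to the VOAs.
In contrast with the case $V_1=0$, non-simple examples exist, and they are not determined by
their Griess algebras (Remark \ref{rem:nonsimple}).

Next let $V$ be generated by a set $E$ of Ising vectors of arbitrary type.
In place of $\tau_e=1$ we require that $B=\Span\,E$ be closed under certain products and that
\[
  \textstyle\bigwedge^2B=\Span\{e\wedge b\mid e\in E,~b\in B,~\tau_eb=b\}
\]
(Condition \ref{cond:1}).
This always holds in the $\sigma$-type case.
Under this condition $V$ is $C_2$-cofinite, whether or not it is simple (Theorem \ref{thm:c2}).
If $V$ is simple, it is determined by its Griess algebra together with the bilinear form and
the set $E$ (Theorem \ref{thm:unique}).
The condition holds for the Griess algebras of the moonshine VOA, of the Baby Monster VOA and of
an infinite series of lattice orbifolds, none of which is covered by \cite{JLY1,JLY2}
(Proposition \ref{prop:examples}).
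It does not hold for every set of Ising vectors, and we do not settle the uniqueness problem
without it.

The article is arranged as follows.
Section 2 collects properties of Ising vectors when $V_1$ may be non-zero.
In Section 3 we obtain a spanning set under Condition \ref{cond:1}, deduce uniqueness and
$C_2$-cofiniteness, and give examples.
Section 4 treats the $\sigma$-type case by splitting off free fermions.
The theorems of \cite{JLY1,JLY2} are used there for the tensor factor of OZ-type.

\paragraph{Notation and terminology.}
All VOAs are over $\C$ and have finite dimensional weight spaces.
\emph{CFT-type} means $V=\oplus_{n\geq0}V_n$ and $V_0=\C\vac$; we do not assume $L(1)V_1=0$.
The conformal vector is $\w$, we put $\partial=L(-1)$, and $\la A\ra$ is the vertex subalgebra
generated by $A$.
For homogeneous $x$ we write $x[m]=x_{(m+\wt x-1)}$.
This operator lowers weights by $m$, and
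\begin{equation}\label{eq:comm}
  [x[m],y[n]]=\sum_{j\geq0}\binom{m+\wt x-1}{j}(x_{(j)}y)[m+n].
\end{equation}
Two subsets \emph{commute} if $x_{(n)}y=0$ for all their respective elements $x,y$ and all $n\geq0$.
The subalgebras they generate then commute, and their tensor product maps homomorphically to $V$.
Recall that a tensor product of simple VOAs is simple.

If $V$ is of CFT-type, $V_1$ is a Lie algebra under $u_{(0)}v$, with a symmetric invariant form
$\kappa$ given by $u_{(1)}v=\kappa(u,v)\vac$.
We call $V_2$ with the product $a_{(1)}b$ the \emph{Griess algebra}, although it is not
commutative when $V_1\neq0$.
An isomorphism of Griess algebras is \emph{isometric} if it also preserves $a_{(3)}b\in\C\vac$.

\section{Ising vectors in VOAs of CFT-type}

Let $e$ be an Ising vector of a VOA $V$, and let $\vir(e)$ be the Virasoro algebra of its modes.
By \cite{DMZ,DLM},
\[
  V=V[0]_e\oplus V[\hf]_e\oplus V[\tfrac1{16}]_e,
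\]
where $V[h]_e$ is a direct sum of copies of $L(\hf,h)$.
Hence $e_{(1)}$ is semisimple, each of its eigenvectors lies in a single $V[h]_e$, and neither
$1$ nor $1/8$ is an eigenvalue.
The modules $L(\hf,0)$ and $L(\hf,\hf)$ are simple currents.
So for $h\in\{0,\hf\}$ and any $h'$ there is a single $h''$ such that
\begin{equation}\label{eq:fusion}
  x_{(n)}y\in V[h'']_e\qquad\text{for all } x\in V[h]_e,~y\in V[h']_e,~n\in\Z .
\end{equation}
The automorphism $\tau_e$ is $-1$ on $V[\tfrac1{16}]_e$ and $1$ on the other two summands.
If $\tau_e=1$, the automorphism $\sigma_e$ is $1$ on $V[0]_e$ and $-1$ on $V[\hf]_e$ \cite{Mi}.
A highest weight vector $v$ for $\vir(e)$ of highest weight $h$ satisfies
\begin{equation}\label{eq:null}
  e_{(0)}v=0\quad(h=0),\qquad 3\,{e_{(0)}}^2v=(4h+2)\,e_{(-1)}v\quad(h=\hf,\tfrac1{16}).
\end{equation}
The vanishing of the singular vector of weight six in $L(\hf,0)$ gives
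${e_{(-1)}}^3\vac\in C_2(V)$.

For the rest of this section $V$ is of CFT-type.
For $u\in V_1$ and $a,b\in V_2$, skew-symmetry reads
\begin{equation}\label{eq:skew}
\begin{gathered}
  a_{(0)}u=-u_{(0)}a+\partial(u_{(1)}a),\qquad a_{(1)}u=u_{(1)}a,\qquad a_{(2)}u=-u_{(2)}a,\\
  a_{(1)}b-b_{(1)}a=\partial(a_{(2)}b).
\end{gathered}
\end{equation}
We also have $a_{(2)}\partial u=2a_{(1)}u$, and in particular $L(1)\partial u=2u$.
When $L(1)V_1=0$, parts (1) and (2) of the next lemma can be found in Section 4 of \cite{DO}.

\begin{lem}\label{lem:basic}
Let $e\in V$ be an Ising vector.\\
\textup{(1)} $V_1$ is spanned by highest weight vectors for $\vir(e)$, and $V_2$ is spanned by
$e$, $e_{(0)}V_1$ and highest weight vectors. Moreover $e_{(2)}V_2\subset e_{(1)}V_1$.\\
\textup{(2)} $L(1)e=0$, and $\w-e$ commutes with $e$.\\
\textup{(3)} If $V$ is generated by Ising vectors, every weight preserving isomorphism $\phi$ of
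vertex algebras from $V$ onto a VOA $V'$ preserves the conformal vectors.
\end{lem}

\pf
(1) The space $V$ is spanned by descendants of homogeneous highest weight vectors,
and $e_{(0)}\vac=0$.
The last assertion follows from $e_{(2)}e_{(0)}u=2e_{(1)}u$ for $u\in V_1$.

(2) Put $u=L(1)e$. By skew-symmetry, $e_{(2)}\w=-u$ and $e_{(1)}\w=2e-\partial u$.
Applying $[e_{(2)},e_{(1)}]=e_{(2)}$ to $\w$ gives $e_{(1)}u=u$, so $u=0$.
Thus $e_{(1)}(\w-e)=0$, and $\w-e$ is killed by all $e_{(n)}$ with $n\geq0$.

(3) By (2), $x=\w-\phi^{-1}(\w')$ commutes with every Ising vector, hence with $V$.
So $2x=\w_{(1)}x=0$.
\qed

\begin{lem}\label{lem:theta}
Let $V$ and $V'$ be of CFT-type and $\theta:V_2\to V_2'$ an isomorphism of Griess algebras.
There is a unique linear bijection $\theta:V_1\to V_1'$ with $\partial\theta=\theta\partial$.
For homogeneous $x,y\in V_1\oplus V_2$ and $j\geq0$, we have
$\theta(x_{(j)}y)=(\theta x)_{(j)}\theta y$ whenever this product has weight $1$ or $2$.
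If $\theta$ is isometric and we put $\theta\vac=\vac$, the same holds in weight $0$.
\end{lem}

\pf
Since $\w_{(2)}\partial u=2u$, the map $\partial$ is injective on $V_1$, and by \eqref{eq:skew}
the space $\partial V_1$ is the span of the commutators $a_{(1)}b-b_{(1)}a$.
So $\theta$ is defined on $V_1$ and preserves $a_{(2)}b$.
All the other products reduce to products of elements of $V_2$ by means of
$(\partial u)_{(j+1)}=-(j+1)u_{(j)}$ and \eqref{eq:skew}.
\qed

\section{VOAs generated by Ising vectors}

\begin{cond}\label{cond:1}
$V$ is a VOA, $E$ is a set of Ising vectors of $V$, $B=\Span\,E$, and the following hold.\\
(1) $V$ is of CFT-type and is generated by $E$.\\
(2) $a_{(1)}b\in B+\partial V_1$ and $u_{(0)}b\in B$ for $a,b\in B$ and $u\in V_1$.\\
(3) $\bigwedge^2B$ is spanned by the $e\wedge b$ with $e\in E$, $b\in B$ and $\tau_eb=b$.
\end{cond}

Part (2) holds if $E$ spans $V_2$.
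Part (3) can be read off from the Griess algebra, because $\tau_eb=b$ if and only if $b$ is a sum
of eigenvectors of $e_{(1)}$ with eigenvalues in $\hf\Z$.
We denote by $E_V$ the set of all Ising vectors of $\sigma$-type in $V$.

\begin{prop}\label{prop:sigma}
If $V$ is of CFT-type and generated by $E_V$, then $(V,E_V)$ satisfies Condition \ref{cond:1}.
\end{prop}

\pf
Only (2) needs proof.
For $u\in V_1$ the automorphisms $\exp(tu_{(0)})$ of the graded vertex algebra $V$ permute $E_V$,
so $u_{(0)}B\subset B$.
Let $e,f\in E_V$.
By Lemma \ref{lem:basic}, $f=\lambda e+f_0+f_{1/2}+e_{(0)}u$ with $u\in V_1$, where $e_{(1)}$ acts
on the four terms by $2$, $0$, $1/2$ and $3/2$. Hence
\[
  e_{(1)}f=2\lambda e+\tfrac14(f-\sigma_ef)+e_{(0)}u .
\]
Here $\sigma_ef\in E_V$, and $e_{(0)}u\in B+\partial V_1$ by \eqref{eq:skew}.
\qed
\medskip

We say that a graded subspace $P$ of $V_0\oplus V_1\oplus V_2$ is \emph{closed} if it contains
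every product $x_{(j)}y$ of weight at most two with $x,y\in P$ homogeneous and $j\geq0$.

\begin{lem}\label{lem:closed}
Let $(V,E)$ satisfy Condition \ref{cond:1} and put $\g=\sum_{e\in E}e_{(1)}V_1$. Then
\begin{equation}\label{eq:P}
  P=\C\vac\oplus\g\oplus(B+\partial\g)
\end{equation}
is closed.
\end{lem}

\pf
Let $a,b\in B$ and $u,v\in V_1$.
Since $u_{(0)}b_{(1)}v=(u_{(0)}b)_{(1)}v+b_{(1)}u_{(0)}v$, the space $\g$ is an ideal of $V_1$.
The products between $\g$ and $B$ lie in $P$ by Condition \ref{cond:1}(2) and \eqref{eq:skew}.
By Lemma \ref{lem:basic}, $a_{(2)}b\in\g$ and $L(1)B=0$.
If $a_{(1)}b\in B+\partial u$, applying $L(1)$ gives $a_{(2)}b=2u$, so $u\in\g$.
The products involving $\partial\g$ reduce to the preceding ones by
$(\partial u)_{(j)}=-ju_{(j-1)}$ and $x_{(j)}\partial u=\partial(x_{(j)}u)+jx_{(j-1)}u$.
\qed
\medskip

For Ising vectors of $\sigma$-type in a VOA of OZ-type, the following spanning set is due to
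\cite{JL,JLY1}.
The fusion rules are used in a similar way in \cite{F}.
The new point is that the only obstruction is an alternating bilinear map on $B$.
We allow the weight zero space to be larger than $\C\vac$, since we shall apply the result to a
direct sum.

\begin{prop}\label{prop:span}
Let $X$ be a VOA without negative weights, and $E$ a set of Ising vectors of $X$ whose span $B$
satisfies part \textup{(3)} of Condition \ref{cond:1}.
Let $\g$ be a subspace of $X_1$ such that the space $P$ in \eqref{eq:P} is closed.
Then $\la P\ra$ is spanned by the vectors
\begin{equation}\label{eq:mono}
  x^1[-n_1]\cdots x^k[-n_k]\vac,\qquad k\geq0,\quad x^i\in\g\cup B,\quad n_i\geq1 .
\end{equation}
\end{prop}

\pf
Let $M$ be the span of these vectors, and let $\equiv$ denote congruence modulo $M$.
We show by induction on $N$ that $x[m]M_N\subset M$ for all $x\in\g\cup B$ and $m\in\Z$.
This is clear if $m<0$ or $N=0$.
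Assume it in weights less than $N$.
Then all modes of elements of $\C[\partial]P$ send $M_{<N}$ into $M$.

The space $M_N$ is spanned by vectors $y[-n]w$ with $y\in\g\cup B$, $n\geq1$ and $w\in M_{N-n}$.
Let $m\geq0$. By induction, $x[m]y[-n]w\equiv[x[m],y[-n]]w$.
If $x$ or $y$ lies in $\g$, then $x_{(j)}y\in P$ for all $j\geq0$, and we are done by
\eqref{eq:comm}.
So let $x,y\in B$. Then $x_{(j)}y\in P$ for $j\geq1$, and \eqref{eq:comm} gives
\begin{equation}\label{eq:move}
  x[m]y[-n]w\equiv(x_{(0)}y)[m-n]w\equiv[x[i],y[m-n-i]]w
\end{equation}
for every $i\in\Z$.

\textbf{Case 1: $m\geq1$.}
Take $i=m-n$. The right side of \eqref{eq:move} is $x[m-n]y[0]w-y[0]x[m-n]w$.
By induction $y[0]w\in M_{N-n}$ and $x[m-n]w\in M_{N-m}$.
Both weights are less than $N$, so both terms lie in $M$.

\textbf{Case 2: $m=0$ and $n\geq2$.}
Take $i=-1$. Both $x[-1]$ and $y[1-n]$ preserve $M$.

\textbf{Case 3: $m=0$ and $n=1$.}
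By skew-symmetry $x_{(0)}x\in\C[\partial]P$ for $x\in B$.
So \eqref{eq:move} shows that the bilinear map
\[
  B\times B\to X/M,\qquad (x,y)\mapsto x[0]y[-1]w+M
\]
is alternating.
By Condition \ref{cond:1}(3), it is enough to prove $e[0]y[-1]w\in M$ when $e\in E$ and
$\tau_ey=y$.
We prove this for all $y\in P_2=B+\partial\g$ fixed by $\tau_e$ and all $w\in M_{N-1}$.

Both $P_2$ and $M_{N-1}$ are stable under $e[0]$, so we may assume that $y$ and $w$ are
eigenvectors.
Then $y$ lies in $X[0]_e$ or $X[\hf]_e$.
By \eqref{eq:fusion}, the vector $v=y[-1]w\in M_N$ lies in a single component $X[h]_e$.
Let $Z$ be the $\vir(e)$-module generated by $M_{<N}$.
Since $M_{<N}$ is stable under $e[k]$ for $k\geq0$, the Poincar\'e--Birkhoff--Witt theorem
gives $Z\subset M$.
By the cases already settled, $e[k]v\in M_{<N}\subset Z$ for all $k\geq1$.
The quotient $X[h]_e/(Z\cap X[h]_e)$ is a direct sum of copies of $L(\hf,h)$, so the image of $v$
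lies in its top level.
Therefore $e[0]v\in hv+Z\subset M$.
\qed

\begin{cor}\label{cor:span}
Let $(V,E)$ satisfy Condition \ref{cond:1}.
Then $V_1=\sum_{e\in E}e_{(1)}V_1$, and $V$ is spanned by the vectors \eqref{eq:mono} with $\g=V_1$.
Moreover $L(1)V_1=0$, and $V$ has an invariant bilinear form with $(\vac|\vac)=1$.
Its radical is the unique maximal ideal of $V$, and its restriction to $V_1$ is $-\kappa$.
\end{cor}

\pf
The first two assertions follow from Lemma \ref{lem:closed} and Proposition \ref{prop:span}.
By Lemma \ref{lem:basic}, $L(1)=e_{(2)}+(\w-e)_{(2)}$ preserves each $V[h]_e$, and
$e_{(1)}V_1\subset V[\hf]_e\oplus V[\tfrac1{16}]_e$.
As $V_0\subset V[0]_e$, we get $L(1)V_1=0$.
The rest follows from \cite{Li}.
\qed

\begin{thm}\label{thm:unique}
Let $V$ and $V'$ be simple VOAs of CFT-type, and suppose that $(V,E)$ satisfies
Condition \ref{cond:1}.
Let $\theta:V_2\to V_2'$ be an isometric isomorphism of Griess algebras such that $\theta(E)$
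consists of Ising vectors and generates $V'$.
Then $\theta$ extends uniquely to an isomorphism of VOAs.
\end{thm}

\pf
Extend $\theta$ to $V_0\oplus V_1\oplus V_2$ by Lemma \ref{lem:theta}.
In the VOA $X=V\oplus V'$ put $\hat x=(x,\theta x)$.
The $\hat e$ with $e\in E$ are Ising vectors of $X$, and $\tau_eb=b$ implies
$\tau_{\hat e}\hat b=\hat b$.
By Lemmas \ref{lem:theta} and \ref{lem:closed}, the space $\hat P=\{\hat x\mid x\in P\}$ is closed.
Hence Proposition \ref{prop:span} applies, and the weight zero subspace of $\la\hat P\ra$ is
$\C(\vac,\vac)$.

The subalgebra $\la\hat P\ra$ projects onto both $V$ and $V'$.
The kernel of either projection is an ideal of the other summand which does not contain its
vacuum vector, so it is zero.
Thus $\la\hat P\ra$ is the graph of a weight preserving isomorphism $\phi:V\to V'$ which agrees
with $\theta$ on $P$.
By Lemma \ref{lem:basic}, $\phi$ preserves the conformal vectors.

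It remains to compare $\phi$ and $\theta$ on all of $V_2$.
Let $a\in V_2$ and $r=\phi^{-1}\theta a-a$.
Since $\phi^{-1}\theta$ is the identity on $P\supset V_0\oplus V_1$, Lemma \ref{lem:theta} gives
$x[n]r=0$ for $x\in V_1\cup B$ and $n\geq1$.
Such $x$ are killed by $L(1)$, so the adjoint of $x[-n]$ is $\pm x[n]$.
By Corollary \ref{cor:span}, $r$ lies in the radical of the invariant form, and $r=0$.
The extension is unique because $E$ generates $V$.
\qed
\medskip

An element $x$ of a complex Lie algebra is a \emph{sandwich} if $(\ad\,x)^2=0$.
The theorem of Zel'manov and Kostrikin \cite{ZK} states that a Lie algebra generated by finitely
many sandwiches is nilpotent, and hence finite dimensional.

\begin{thm}\label{thm:c2}
If $(V,E)$ satisfies Condition \ref{cond:1}, then $V$ is $C_2$-cofinite.
\end{thm}

\pf
Let $R_V=V/C_2(V)$ be Zhu's Poisson algebra, with product $x_{(-1)}y$ and bracket $x_{(0)}y$.
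Let $\fm$ be its ideal spanned by the elements of positive weight.
It suffices to show that $\fl=\fm/\fm^2$ is finite dimensional, so that $R_V$ is finitely
generated, and that $\fm$ consists of nilpotent elements.

The bracket makes $\fl$ a Lie algebra. We claim that each $e\in E$ gives a sandwich in $\fl$.
The space $V_{>0}$ is spanned by vectors $e_{(-n)}w$ with $n\geq1$ and vectors ${e_{(0)}}^kv$ with
$v\in V_{>0}$ a highest weight vector for $\vir(e)$.
In $\fl$ the former are multiples of $e$, and the latter are killed by $(\ad\,e)^2$ by
\eqref{eq:null}.
This proves the claim.
Since $\dim B<\infty$, the Lie subalgebra $\fn$ generated by the image of $E$ is finite dimensional.
Now $b_{(0)}V_1\subset B+C_2(V)$ for $b\in B$.
By induction on the weight, every vector \eqref{eq:mono} with $k>0$ therefore maps into the sum of
$\fn$ and the image of $V_1$.
Thus $\dim\fl<\infty$.

In characteristic zero every derivation preserves the nilradical, so the nilradical of $R_V$ is a
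Poisson ideal.
By Corollary \ref{cor:span} it equals $\fm$ once it contains the images of $B$ and $V_1$.
It contains that of $B$ because ${e_{(-1)}}^3\vac\in C_2(V)$.
The space $V_1$ is spanned by vectors $u$ with $e_{(1)}u=hu$ for some $e\in E$ and
$h\in\{\hf,\tfrac1{16}\}$.
For such $u$, the commutator formula and Lemma \ref{lem:closed} give
\[
  (e_{(1)}-2h)\,u_{(-1)}u=(e_{(0)}u)_{(0)}u\in B+\partial V_1 .
\]
The operator $e_{(1)}-2h$ is invertible on $V_2$ and preserves $B+\partial V_1$.
Hence $u_{(-1)}u\in B+C_2(V)$, and the image of $u$ is nilpotent.
\qed
\medskip

We turn to examples which are not of $\sigma$-type.
Let $L$ be a positive definite even lattice without roots, $\h=\C\otimes L$, and $L(4)$ the set of
vectors of norm 4.
The Griess algebra of $V_L^+$ is spanned by $\Sym^2\h$ and the symmetrizations $x_\alpha$ of
$e^\alpha$, $\alpha\in L(4)$.
The vectors
\[
  w^\pm(\alpha)=\tfrac1{16}\alpha_{(-1)}\alpha\pm\tfrac14x_\alpha
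\]
are Ising vectors, and their $\tau$-involutions on $V_L$ equal $(-1)^{\alpha_{(0)}}$
(cf.~\cite{DMZ}).

Let $K=\sqrt2E_8$.
The $w^\pm(\alpha)$ with $\alpha\in K(4)$ span $(V_K^+)_2$ and are of $\sigma$-type on $V_K$.
The VOA $V_K^+$ is rational.
By \cite{Sh}, its irreducible modules form a non-degenerate quadratic space over $\mathbb{F}_2$,
in which the singular vectors are the modules with integral weights, and $\aut(V_K^+)$ acts as the
full orthogonal group.
Hence every irreducible module with integral weights is either $V_K^+$ or a conjugate of $V_K^-$.

\begin{lem}\label{lem:e8}
Let $U$ be of OZ-type, and let $\cR\subset\bigwedge^2U_2$ be the span of the $e\wedge b$ with $e$
an Ising vector and $\tau_eb=b$.
Let $A\cong V_K^+$ be a subVOA with conformal vector $\eta$.
If $b\in U_2$ and $\eta_{(1)}b=b$, then $A_2\wedge b\subset\cR$.
\end{lem}

\pf
We may assume that $b$ lies in a single isotypical component for $A$.
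This component has integral weights.
By the facts just recalled, there is $g\in\aut(A)$ such that $\tau_eb=b$ for all
$e=gw^\pm(\alpha)$, $\alpha\in K(4)$.
These vectors span $A_2$.
\qed
\medskip

For $n\geq9$ put $L_n=\sqrt2(D_n+\Z s)$, where $s=\hf(\epsilon_1+\cdots+\epsilon_8)$ in the usual
orthonormal coordinates for $D_n$.
The Baby Monster VOA $V\mathbb{B}^\natural$ is the commutant of an Ising vector in the moonshine
VOA $V^\natural$ (cf.~\cite{H,HLY}).

\begin{prop}\label{prop:examples}
Let $U$ be $V^\natural$, $V\mathbb{B}^\natural$ or $V_{L_n}^+$ with $n\geq9$.
Let $V=\la U_2\ra$ and let $E$ be the set of all its Ising vectors.
Then $V$ is simple and $(V,E)$ satisfies Condition \ref{cond:1}, but $V$ is not generated by
Ising vectors of $\sigma$-type.
\end{prop}

\pf
The VOA $V$ is of OZ-type and inherits a compact real form from $U$, so it is simple.
We shall show that $E$ spans $U_2$, that $\cR=\bigwedge^2U_2$, and that some $\tau_e$ is
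non-trivial on $U_2$.
The last property gives the final assertion, because in a VOA of OZ-type generated by Ising vectors
of $\sigma$-type every Ising vector is of $\sigma$-type \cite[Lemma 2.2]{JLY2}.

Let $U=V_{L_n}^+$ and $K=\sqrt2(D_8+\Z s)$.
The vectors of norm 4 in $L_n$ are those of $\sqrt2D_n$ and those of $K$, and the $w^\pm(\alpha)$
span $U_2$.
Using these Ising vectors we see that $\cR$ contains $U_2\wedge\Sym^2\h$, and contains
$x_\alpha\wedge x_\gamma$ whenever $(\alpha,\gamma)$ is even.
Odd inner products do occur.
Up to order, they occur only for $\alpha\in K$ and $\gamma=\sqrt2(\pm\epsilon_i\pm\epsilon_j)$ with
$i\leq8<j$.
Then the conformal vector $\eta$ of $V_K^+$ satisfies $\eta_{(1)}x_\gamma=x_\gamma$, and
$x_\alpha\wedge x_\gamma\in\cR$ by Lemma \ref{lem:e8}.

Now let $U=V^\natural$ or $V\mathbb{B}^\natural$, and let $G$ be the Monster or the Baby Monster
respectively.
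We use the following standard facts (cf.~\cite{C,FLM,H,HLY}).
The $G$-module $U_2$ is the sum of $\C\w$ and a non-trivial irreducible module, so $E$ spans $U_2$.
The Monster is transitive on the Ising vectors of $V^\natural$ and on ordered pairs of orthogonal
ones, so $G$ is transitive on $E$.
The stabilizer $G_e$ is irreducible on $U_2\cap U[\tfrac1{16}]_e$.
Indeed, this space is the module of degree $96256$ for $2.\mathbb{B}$ in the first case.
In the second it is the module of degree $23\cdot2^{11}$ for $2^{1+22}.\mathrm{Co}_2$, the tensor
product of the orthogonal complement of a minimal vector of the Leech lattice and the faithful
irreducible module of $2^{1+22}$.

The Leech lattice $\Lambda$ contains three mutually orthogonal copies $K_1,K_2,K_3$ of $K$, and
$V_\Lambda^+\subset V^\natural$.
We take $V\mathbb{B}^\natural$ to be the commutant of some $w^+(\alpha)$ with $\alpha\in K_3(4)$.
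In both cases $U$ contains $A=V_{K_1}^+$ and $b=\lambda_{(-1)}\mu$, where $0\neq\lambda\in K_1$ and
$0\neq\mu\in K_2$.
We have $\eta_{(1)}b=b$.
The Ising vector $e=\frac1{16}\eta+\frac1{32}\sum_{\alpha\in K_1(4)}e^\alpha$ of $A$ (see \cite{DLMN})
satisfies $e_{(1)}b=b/16$.
By Lemma \ref{lem:e8}, the $G_e$-module
\[
  \{y\in U_2\cap U[\tfrac1{16}]_e\mid e\wedge y\in\cR\}
\]
is non-zero.
Irreducibility gives $e\wedge U_2\subset\cR$, and transitivity gives $\cR=\bigwedge^2U_2$.
\qed

\begin{rem}
Since $V^\natural$ is generated by $V^\natural_2$ \cite{FLM}, Theorem \ref{thm:unique}
characterizes $V^\natural$ by its Griess algebra.
Unlike the characterizations in \cite{DGL}, it assumes nothing about the modules or the character
of $V'$, but it does assume that $\theta(E)$ consists of Ising vectors.
On the other hand, Condition \ref{cond:1}(3) fails for the three Ising vectors which span the
Griess algebra of the $3C$-algebra: there the $e\wedge b$ with $\tau_eb=b$ span only $B\wedge\w$.
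\end{rem}

\section{Simplicity and classification for $\sigma$-type}

We first recall what is known for $V_1=0$.
For a root lattice $R$, let $K(R,2)$ be the commutant of the Heisenberg subalgebra in the simple
affine VOA of type $R$ at level 2.

\begin{thm}[\cite{JLY1,JLY2}]\label{thm:oz}
A VOA of OZ-type generated by Ising vectors of $\sigma$-type is simple, rational and unitary.
These VOAs are the tensor products of $K(A_n,2)$ $(n\geq1)$, $K(E_n,2)$ $(n=6,7,8)$,
$V_{\sqrt2R}^+$ ($R$ irreducible of rank at least $2$) and the commutant of $K(A_2,2)$ in
$V_{\sqrt2E_8}^+$.
Every isomorphism between the Griess algebras of two of them extends to the VOAs.
\end{thm}

Let $T$ be a $d$-dimensional space with a non-degenerate symmetric bilinear form.
Let $F(T)$ be the free fermion superalgebra generated by $T$ in weight $1/2$, with
$a_{(0)}b=(a,b)\vac$, and let $F_d^+$ be its even part.
It is well known (cf.~\cite{FFR,K}) that
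\begin{equation}\label{eq:ferm}
\begin{gathered}
  F_1^+\cong L(\hf,0),\qquad F_2^+\cong V_{\sqrt2A_1},\qquad
  F_3^+\cong L_{\widehat{\mathfrak{sl}}_2}(2,0),\\
  F_4^+\cong L_{\widehat{\mathfrak{sl}}_2}(1,0)^{\otimes2},\qquad
  F_d^+\cong L_{\widehat{\mathfrak{so}}_d}(1,0)\quad(d\geq5).
\end{gathered}
\end{equation}
For $d=2$ we have $F(T)=V_{\Z\alpha/2}$ and $F_2^+=V_{\Z\alpha}$ with $(\alpha,\alpha)=4$.
For $d\geq2$ the conformal vector lies in the subalgebra generated by
$(F_d^+)_1\cong\mathfrak{so}_d$.
Each unit vector $a\in T$ gives an Ising vector $e_a=\hf a_{(-2)}a$, which is of $\sigma$-type on
$F(T)$.

The main result of this section is the following.

\begin{thm}\label{thm:class}
Let $V$ be a VOA of CFT-type generated by Ising vectors of $\sigma$-type.
Then $V$ is $C_2$-cofinite, and the following are equivalent.\\
\textup{(a)} $V$ is simple.\\
\textup{(b)} The form $\kappa$ on $V_1$ is non-degenerate.\\
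\textup{(c)} $V$ is isomorphic to
\[
  O\otimes V_{\sqrt2R}\otimes L_{\widehat{\mathfrak{sl}}_2}(1,0)^{\otimes n}
  \otimes F_{d_1}^+\otimes\cdots\otimes F_{d_k}^+,
\]
where $O$ is $\C$ or as in Theorem \ref{thm:oz}, $R$ is a root lattice (possibly zero), $n\neq1$,
$k\geq0$, and each $d_i$ is $3$ or at least $5$.\\
\textup{(d)} $V$ is rational.\\
In this case $V$ is unitary.
Conversely, every VOA in \textup{(c)} is generated by Ising vectors of $\sigma$-type.
\end{thm}

The next lemma is the construction by which H\"ohn \cite{H} and Yamauchi \cite{Y} obtained the
Baby Monster superalgebra.
As we need it without simplicity, a proof is included in the Appendix.

\begin{lem}\label{lem:super}
Let $V$ be of CFT-type and $e\in E_V$.
There is a vertex superalgebra $W=\oplus_{n\in\frac12\Z_{\geq0}}W_n$, with $W_0=\C\vac$ and $W_n$
of parity $2n$, such that the graded vertex algebra $V$ is the even part of $F(\C\psi)\otimes W$
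and $e=e_\psi$.
\end{lem}

\begin{prop}\label{prop:local}
Let $V$ be of CFT-type with $\kappa$ non-degenerate, and let $e\in E_V$.
Then $V$ is the even part of a graded superalgebra $F(T_e)\otimes U^e$, where $U^e_0=\C\vac$,
$U^e_{1/2}=0$, and $e$ lies in the even part $A_e$ of $F(T_e)$.
If $\g_e=(A_e)_1$, then
\begin{equation}\label{eq:split}
  V_1=\g_e\oplus U^e_1\qquad\text{and}\qquad e_{(1)}V_1\subset\g_e .
\end{equation}
\end{prop}

\pf
Let $\tilde V=F(\C\psi)\otimes W$ be as in Lemma \ref{lem:super}, and put
$T_e=\tilde V_{1/2}=\C\psi\oplus W_{1/2}$.
For $a,b\in T_e$ we have $a_{(0)}b=(a,b)\vac$ for a symmetric form $(\cdot,\cdot)$, and
$a_{(n)}b=0$ for $n\geq1$.
The decomposition $V_1=(\psi\otimes W_{1/2})\oplus W_1$ is orthogonal for $\kappa$, and
$\kappa(\psi\otimes w,\psi\otimes w')=-(w,w')$.
So the form on $T_e$ is non-degenerate.
By the theorem of Goddard and Schwimmer \cite{GS}, free fermions with a non-degenerate form split
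off as a tensor factor.
That is, $\tilde V=F(T_e)\otimes U^e$, where $U^e$ is the commutant of $T_e$.
We have $U^e_{1/2}=0$ by the definition of $T_e$, and \eqref{eq:split} follows.
\qed
\medskip

\noindent{\bf Proof of Theorem \ref{thm:class}:}\quad
By Proposition \ref{prop:sigma}, the results of Section 3 apply.
So $V$ is $C_2$-cofinite, and (a) implies (b) by Corollary \ref{cor:span}.
The VOAs in (c) are rational and unitary, since their factors are
(Theorem \ref{thm:oz} and \cite{DLM,DLin}).
A rational VOA of CFT-type is simple, so (c) implies (d) and (d) implies (a).

Assume (b). Put $d_e=\dim T_e$, and let $\w_e$ be the conformal vector of $A_e$.
By \eqref{eq:split}, $\g_e\cong\mathfrak{so}_{d_e}$ is a direct factor of the Lie algebra $V_1$.
By Corollary \ref{cor:span}, these ideals span $V_1$. Hence
\[
  V_1=\fz\oplus\fs,\qquad \fz=\sum_{d_e=2}\g_e,\qquad \fs=\sum_{d_e\geq3}\g_e,
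\]
where $\fz$ is the center, $\fs$ is semisimple, and the sum is orthogonal for $\kappa$.
Let $O$, $N$ and $S$ be the subalgebras generated by the $A_e$ with $d_e=1$, $d_e=2$ and $d_e\geq3$
respectively.
Together they generate $V$.

\textbf{Step 1: $O$, $N$ and $S$ commute.}
If $d_e=1$ then $V_1=U^e_1$, and if $d_e=2$ then $\fs=[V_1,V_1]\subset U^e_1$.
So if $d_e\leq2$ and $d_e<d_f$, then $A_e$ commutes with $\g_f$, and hence with
$\w_f\in\la\g_f\ra$.
The kernel of $(\w_f)_{(1)}$ on $F(T_f)\otimes U^f$ is $U^f$.
Thus $A_e\subset U^f$, and $A_e$ commutes with $A_f$.

\textbf{Step 2: the structure of $S$.}
By \eqref{eq:ferm}, $S=\la\fs\ra$.
Each simple ideal of $\fs$ lies in some $\g_e$, so it generates a copy of
$L_{\widehat{\mathfrak{sl}}_2}(1,0)$ or of $F_d^+$ with $d=3$ or $d\geq5$.
Distinct simple ideals are orthogonal for $\kappa$ and generate commuting subalgebras.
The tensor product of these subalgebras is simple, so it is isomorphic to $S$.
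A factor $L_{\widehat{\mathfrak{sl}}_2}(1,0)$ lies in some $A_e$ with $d_e=4$, which contains a
second such factor.
So the number of these factors is not one.

\textbf{Step 3: the structure of $N$.}
For $d_e=2$ write $A_e=V_{\Z\alpha_e}$, where $\alpha_e\in\fz$ and $\kappa(\alpha_e,\alpha_e)=4$.
The orthogonal complement of $\alpha_e$ in $\fz$ lies in $U^e$. Therefore
\[
  h_{(n)}e^{\pm\alpha_e}=\pm\delta_{n,0}\,\kappa(h,\alpha_e)\,e^{\pm\alpha_e}
  \qquad(h\in\fz,~n\geq0).
\]
The eigenvalues of $(\alpha_e)_{(0)}$ on $V\subset V_{\Z\alpha_e/2}\otimes U^e$ are even integers.
Hence $\kappa(\alpha_e,\alpha_f)\in2\Z$ whenever $d_e=d_f=2$.
The group $L=\sum_{d_e=2}\Z\alpha_e$ spans the non-degenerate space $\fz$, and $\kappa$ is integral
on it.
So $L$ is an even lattice of rank $\dim\fz$.

Let $\w_\fz$ be the standard conformal vector of the Heisenberg VOA $M(1)=\la\fz\ra$.
Since $\w_\fz\in\w_e+U^e$, the operators $(\w_\fz)_{(0)}$ and $(\w_\fz)_{(1)}$ agree with
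$\partial$ and $L(0)$ on each $A_e$ with $d_e=2$, and hence on $N$.
So $\w_\fz$ is a conformal vector of $N$.
Decompose $N=\oplus_{\lambda\in L}N^\lambda$ into weight spaces for $\fz$.
Each $N^\lambda$ is a direct sum of Fock modules $M(1,\lambda)$, whose top weight is
$\kappa(\lambda,\lambda)/2$.
In particular $N^0=M(1)$.

The VOA $A_e$ is simple and $V$ is a completely reducible $A_e$-module.
So $Y(e^{\pm\alpha_e},z)v\neq0$ for all $0\neq v\in V$ \cite[Proposition 11.9]{DL}.
It follows that a non-zero ideal of $N$ meets every $N^\lambda$ non-trivially.
Taking $\lambda=0$, we see that $N$ is simple.
Also every $N^\lambda$ is non-zero, so $\kappa(\lambda,\lambda)>0$ for $\lambda\neq0$, and $L$ is
positive definite.
By simplicity each $N^\lambda$ is irreducible over $N^0$.
A simple VOA extending $M(1)$ of the form $\oplus_{\lambda\in L}M(1,\lambda)$ is isomorphic to
$V_L$ \cite{LX,DM}.
Finally $R=L/\sqrt2$ is a positive definite integral lattice generated by vectors of norm 2, that
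is, a root lattice.

\textbf{Step 4: the structure of $O$.}
Since $O$ commutes with $V_1$, we have $\kappa(O_1,V_1)=0$, so $O_1=0$.
By Step 1, $V$ is a quotient of $O\otimes N\otimes S$.
Hence $\w=\w_O+y$, where $\w_O\in O_2$ and $y$ commutes with $O$.
Then $\w_O$ is a conformal vector of $O$, so $O$ is $\C$ or a VOA as in Theorem \ref{thm:oz}.
Thus $O\otimes N\otimes S$ is simple and maps isomorphically onto $V$.
The conformal vectors correspond by Lemma \ref{lem:basic}.
This proves (c).

For the converse, let $a,b\in T$ be orthonormal and $c=(a+b)/\sqrt2$.
Then $(e_a)_{(2)}e_c=\frac14a_{(-1)}b$.
The vectors $e_a$ and $a_{(-1)}b$ generate $F_d^+$, so $F_d^+$ is generated by Ising vectors which
are of $\sigma$-type on $F(T)$.
For $n\geq2$, the VOA $L_{\widehat{\mathfrak{sl}}_2}(1,0)^{\otimes n}$ is generated by tensor factors
isomorphic to $F_4^+$.
The VOA $V_{\sqrt2R}$ is generated by the subalgebras $V_{\Z\alpha}\cong F_2^+$ with
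$(\alpha,\alpha)=4$, and over each of them it is a direct sum of submodules of $V_{\Z\alpha/2}$.
An Ising vector of $\sigma$-type in one tensor factor is of $\sigma$-type in the product, which
completes the proof.
\qed

\begin{cor}
If $V$ is of CFT-type and generated by Ising vectors of $\sigma$-type, its maximal ideal is
generated by the radical of $\kappa$.
\end{cor}

\pf
Let $J$ be the maximal ideal. By Corollary \ref{cor:span}, $J_1$ is the radical of $\kappa$.
The quotient of $V$ by the ideal generated by $J_1$ satisfies (b), so it is simple.
\qed
\medskip

In the $\sigma$-type case, the hypotheses of Theorem \ref{thm:unique} on the bilinear form and on
$\theta(E)$ can now be dropped.

\begin{thm}\label{thm:sigma}
Let $V$ and $V'$ be simple VOAs of CFT-type generated by Ising vectors of $\sigma$-type.
Then every isomorphism $\theta:V_2\to V_2'$ of Griess algebras extends uniquely to an isomorphism
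of VOAs.
\end{thm}

\pf
Write $V=O\otimes V_L\otimes S$ and $V_1=\fz\oplus\fs$ as above, and likewise for $V'$. Then
\[
  V_2=O_2\oplus Q\oplus\bigoplus_{\alpha\in L(4)}\C e^\alpha,\qquad Q=(M(1)\otimes S)_2 .
\]
We first note that
\begin{equation}\label{eq:Q}
  \text{if $q\in Q$ and $u_{(1)}q=0$ for all $u\in V_1$, then $q\in\partial\fz$.}
\end{equation}
Indeed, $q$ is killed by all positive modes of the perfect Lie algebra $\fs$.
So it lies in $M(1)_2=\Sym^2\fz\oplus\partial\fz$, and its first component vanishes since $\kappa$
is non-degenerate on $\fz$.

We claim that $O_2=\{x\in V_2\mid x_{(2)}V_2=0\}$. One inclusion is clear.
Conversely, let $x=q+\sum c_\alpha e^\alpha$ with $q\in Q$ satisfy $x_{(2)}V_2=0$.
From $x_{(2)}e^{-\alpha}=\pm c_\alpha\alpha$ we get $x=q$.
From $x_{(2)}\partial u=2u_{(1)}x$ and \eqref{eq:Q} we get $x=\partial h$ with $h\in\fz$, and
$x_{(2)}\w=-2h$ gives $x=0$.
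The sum of the remaining summands of $V_2$ is $\{y\mid (O_2)_{(1)}y=0\}$.
By Lemma \ref{lem:theta}, $\theta$ respects this decomposition into two parts.
Its restriction to $O_2$ extends to $O$ by Theorem \ref{thm:oz}, so we may assume $O=O'=\C$.

By Lemma \ref{lem:theta}, $\theta:V_1\to V_1'$ is an isomorphism of Lie algebras compatible with
their actions on $V_2$ and $V_2'$.
The non-zero weights of $\fz$ on $V_2$ form the root system $L(4)$, which spans $\fz$ and all of
whose roots have norm 4.
A linear bijection between two such root systems is an isometry.
So $\theta$ restricts to an isometry $L\to L'$.
A simple ideal of $\fs$ has level 2 if twice its highest root is a weight of $V_2$, and level 1
otherwise.
So $\theta$ preserves levels.
Therefore some isomorphism of VOAs $V\to V'$ agrees with $\theta$ on $V_1$, and we may assume that
$V=V'$ and that $\theta$ is the identity on $V_1$.

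Now $\theta Q=Q$ and $\theta e^\alpha=\chi(\alpha)e^\alpha$ for some scalars $\chi(\alpha)$.
The products $(e^\alpha)_{(2)}e^{-\alpha}$ and $(e^\alpha)_{(1)}e^\beta$ show that
$\chi(\alpha)\chi(-\alpha)=1$, and that $\chi(\alpha)\chi(\beta)=\chi(\alpha+\beta)$ when
$\alpha+\beta\in L(4)$.
So $\chi$ extends to a character of $L$, which defines an automorphism of $V$ fixing $V_1$.
We may thus assume $\chi=1$.
Let $q\in Q$ and $r=\theta q-q$.
Then $u_{(1)}r=0$ for all $u\in V_1$, so $r=\partial h$ with $h\in\fz$ by \eqref{eq:Q}.
Since $q_{(1)}e^\alpha\in\C e^\alpha$ is fixed by $\theta$, we have
$0=r_{(1)}e^\alpha=-\kappa(h,\alpha)e^\alpha$ for all $\alpha\in L(4)$.
Hence $h=0$ and $\theta$ is the identity.
The extension is unique because $V_2$ generates $V$.
\qed

\begin{rem}\label{rem:nonsimple}
Simplicity cannot be omitted when $V_1\neq0$.
Let $a,b$ be an orthonormal basis of $T$.
Then $F_2^+=\Gamma^0\oplus\Gamma^1$, where $\Gamma^0=\la e_a,e_b\ra$ and
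$\Gamma^1\cong L(\hf,\hf)^{\otimes2}$.
Consider the subalgebra $\Gamma=\Gamma^0\oplus\varepsilon\Gamma^1$ of
$F_2^+\otimes\C[\varepsilon]/(\varepsilon^2)$.
It is a VOA of CFT-type, generated by the Ising vectors $e_a$, $e_b$ and $e_{a+\varepsilon b}$ of
$\sigma$-type, and $\varepsilon\Gamma^1$ is a proper ideal.
The ideal $(\varepsilon\Gamma^1)^{\otimes3}$ of $\Gamma^{\otimes3}$ has top weight 3.
So $\Gamma^{\otimes3}$ and its quotient by this ideal are non-isomorphic VOAs with the same
Griess algebra.
\end{rem}

\appendix
\section{Appendix}

This appendix contains the proof of Lemma \ref{lem:super}.
Write $F(\C\psi)=F^0\oplus F^1$, with $F^0=\la e\ra$, $F^1\cong L(\hf,\hf)$ and vertex operator
map $Y_F$.
Superscripts of $F$ and $W$ are read modulo 2.
As a $\la e\ra$-module,
\[
  V=(F^0\otimes W^0)\oplus(F^1\otimes W^1)
\]
for multiplicity spaces $W^0$ and $W^1$.
By Lemma \ref{lem:basic}, the modes of $\w-e$ act on $W=W^0\oplus W^1$.
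We grade $W$ by $(\w-e)_{(1)}$.
Since $V$ is of CFT-type, $W_0=\C\vac$, the weights of $W^0$ lie in $\Z_{\geq0}$, and those of $W^1$
lie in $\hf+\Z_{\geq0}$.

Let $w\in W^i$ and $w'\in W^j$ be homogeneous, and let $\lambda$ be a homogeneous linear functional
on $W^{i+j}$.
Up to an integral power of $z$, the map
\[
  (a,b)\mapsto(1\otimes\lambda)\,Y(a\otimes w,z)(b\otimes w')
\]
is an intertwining operator of $F^0$-modules from $F^i\times F^j$ to $F^{i+j}$.
The space of such operators is spanned by $Y_F$ \cite{DMZ}.
Together with \eqref{eq:fusion}, this gives a unique series $Y_W(w,z)w'\in W^{i+j}((z))$ with
\begin{equation}\label{eq:factor}
  Y(a\otimes w,z)(b\otimes w')=(-1)^{ij}\,Y_F(a,z)b\otimes Y_W(w,z)w'
\end{equation}
for all $a\in F^i$ and $b\in F^j$.
The vacuum axioms for $Y_W$, and its translation covariance with respect to $(\w-e)_{(0)}$, follow
from those of $Y$ and $Y_F$.

It remains to check locality.
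Put $\psi^0=\vac$ and $\psi^1=\psi$, and let $i,j,k\in\{0,1\}$.
Let $\mu$ be the functional which takes the coefficient of
$\psi_{(-i-j-k)}\cdots\psi_{(-1)}\vac$ in the monomial basis of $F(\C\psi)$. Then
\[
  \mu\bigl(Y_F(\psi^i,z_1)Y_F(\psi^j,z_2)\psi^k\bigr)=(z_1-z_2)^{ij}z_1^{ik}z_2^{jk},
\]
and reversing the order of the two operators multiplies this by $(-1)^{ij}$.
Choose $n$ such that $(z_1-z_2)^n[Y(\psi^i\otimes w,z_1),Y(\psi^j\otimes w',z_2)]=0$.
Apply this identity to $\psi^k\otimes w''$ with $w''\in W^k$, and then apply $\mu\otimes1$.
The signs coming from \eqref{eq:factor} equal $(-1)^{ij+jk+ki}$ in both terms, so
\[
  (z_1-z_2)^{n+ij}\bigl(Y_W(w,z_1)Y_W(w',z_2)-(-1)^{ij}Y_W(w',z_2)Y_W(w,z_1)\bigr)w''=0 .
\]
Thus $W$ is a vertex superalgebra (cf.~\cite{K}), and \eqref{eq:factor} says that $V$ is the even
part of $F(\C\psi)\otimes W$.
\qed

\end{document}
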